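\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Omegamax}{\Omega_{\max}}
\newcommand{\omegamax}{\omega_{\max}}
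\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Eigenfunctions in $\Leb^\infty$: Steep Segments, Explicit Measures, and a Short Proof of the Bungert--Korolev Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bungert and Korolev that the eigenvalue problem of the quotient $\norm{\nabla u}_{\Leb^\infty}/\norm{u}_\infty$ is equivalent to an equation $\lambda\nu u=-\Div(\tau\nabla_\tau u)$ with measures $\nu$ and $\tau$ as coefficients. A single test function shows that every eigenfunction has maximal slope on a segment which joins an extremal point to the boundary or to an extremal point of opposite sign. Up to normalization, $\tau$ can then be taken as the length measure of this segment and $\nu$ as one or two Dirac masses, and the equation becomes the fundamental theorem of calculus. No representation of the subdifferential of the Lipschitz constant is needed, and the equation holds even with the classical gradient. We also settle an ambiguity in the concentration condition on $\tau$, which matters for the converse implication.
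\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and Main Contributions}

Let $\Omega\subset\R^n$ be a bounded domain. For $1<p<\infty$ the critical points of $\norm{\nabla u}_{\Leb^p}/\norm{u}_{\Leb^p}$ under zero boundary conditions solve
\[
\lambda^p\abs{u}^{p-2}u=-\Div(\abs{\nabla u}^{p-2}\nabla u).
\]
The case $p=\infty$ was first approached by passing to the limit in this equation \cite{JLM,CDJ}. Bungert and Korolev \cite{BK} instead defined eigenfunctions for $p=\infty$ through subdifferentials. Their main result \cite[Theorem~2.1]{BK} characterizes these functions by the equation
\begin{equation}\label{eq:pde}
\lambda\nu u=-\Div(\tau\nabla_\tau u),
\end{equation}
in which two measures take over the role of the weights $\abs{u}^{p-2}$ and $\abs{\nabla u}^{p-2}$. (We use the numbering of the arXiv version of \cite{BK}.)

The proof in \cite{BK} first represents every subgradient of $u\mapsto\norm{\nabla u}_{\Leb^\infty}$ as the divergence of a vector measure. It then describes all such measures pointwise, once with the tangential calculus of \cite{Jim} and once with \v{S}ilhav\'y's theory of pairings \cite{Sil}. The theorem, however, asks for only one pair $(\nu,\tau)$. Can such a pair be written down directly?

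It can, see \eqref{eq:measures} below. The \textbf{main contributions} of this note are as follows.
\begin{itemize}
\item Testing the eigenvalue problem with one Lipschitz extension, we find a segment on which $u$ has maximal slope.
\item We read off $\nu$ and $\tau$ from this segment. All their properties follow from an integration in one variable. The converse implication follows by testing \eqref{eq:pde}.
\item We show that the set on which $\tau$ is required to concentrate in \cite{BK} depends on an approximating sequence. We prove the theorem as stated there when the requirement is imposed for all such sequences. For a single sequence we show that the converse holds only after a normalization of $\lambda$.
\end{itemize}

Sections~\ref{sec:problem} and~\ref{sec:measures} collect the definitions. Section~\ref{sec:main} states the theorem and gives the argument which replaces \cite[Section~2.2]{BK}. Section~\ref{sec:sequence} deals with the approximating sequence, a step which has no counterpart in \cite{BK}. Section~\ref{sec:summary} compares the two proofs.

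\subsection{The Nonlinear Eigenvalue Problem}\label{sec:problem}

Let $\Cont_0(\Omega)$ be the space of continuous functions on $\overline\Omega$ with zero boundary values, normed by $\norm{\cdot}_\infty$, and let $\lip_0(\Omega)$ consist of its Lipschitz elements. We extend all these functions by zero to $\R^n$. The dual of $\Cont_0(\Omega)$ is the space $\calM(\Omega)$ of finite signed measures, with $\langle\mu,v\rangle=\int v\dd\mu$, and $\calM_+(\Omega)$ is the cone of non-negative ones. Set
\[
J^\infty(v):=\norm{\nabla v}_{\Leb^\infty}\quad\text{for }v\in\lip_0(\Omega),
\]
and $J^\infty:=+\infty$ on the rest of $\Cont_0(\Omega)$. Owing to the boundary condition, $J^\infty(v)$ is the Lipschitz constant of $v$ on all of $\R^n$.

Throughout, we fix $u\in\Cont_0(\Omega)\setminus\{0\}$ and write
\[
M:=\norm{u}_\infty,\qquad L:=J^\infty(u),\qquad \omegamax(u):=\{x\in\Omega:\abs{u(x)}=M\}.
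\]
The duality map and the subdifferential at $u$ are
\begin{align*}
\Phi_{\Cont_0(\Omega)}(u)&=\{\mu\in\calM(\Omega):\abs{\mu}(\Omega)\le1,\ \langle\mu,u\rangle=M\},\\
\partial J^\infty(u)&=\{\zeta\in\calM(\Omega):\langle\zeta,v\rangle\le J^\infty(v)\text{ for all }v,\ \langle\zeta,u\rangle=L\}.
\end{align*}
One calls $u$ an \emph{eigenfunction with eigenvalue $\lambda\in\R$} if $\lambda\Phi_{\Cont_0(\Omega)}(u)\cap\partial J^\infty(u)\ne\emptyset$. Written out, this means that $L<\infty$, that $\lambda=L/M$, and that some $\mu\in\calM(\Omega)$ satisfies
\begin{equation}\label{eq:eigen}
\abs{\mu}(\Omega)\le1,\qquad\langle\mu,u\rangle=M,\qquad\lambda\langle\mu,v\rangle\le J^\infty(v)\quad\text{for all }v\in\lip_0(\Omega).
\end{equation}

\subsection{Gradients and Measures}\label{sec:measures}

The following three definitions are needed to state the theorem.

\begin{definition}[Admissible sequences]\label{def:admissible}
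A sequence $(v_k)\subset\Cont_c^\infty(\Omega)$ is \emph{admissible} for $v\in\lip_0(\Omega)$ if $v_k\to v$ uniformly and $\abs{\nabla v_k}\le J^\infty(v)$ everywhere. For $L<\infty$ and a sequence $(u_k)$ admissible for $u$ we put, as in \cite[Definition~2.11]{BK},
\[
\Omegamax(u):=\Big\{x\in\Omega:\limsup_{k\to\infty}\abs{\nabla u_k(x)}=L\Big\}.
\]
\end{definition}

Admissible sequences exist: mollify the compactly supported function $\sign(v)(\abs{v}-1/k)_+$ at a sufficiently small scale. In \cite{BK} the sequence defining $\Omegamax(u)$ is arbitrary. Accordingly, a condition on $\Omegamax(u)$ is understood to hold \emph{for every admissible sequence}. The other possible reading is treated in Section~\ref{sec:sequence}.

\begin{definition}[Tangential gradient]\label{def:tangent}
Let $\tau\in\calM_+(\Omega)$. A field $\psi\in\Leb^1_\tau(\Omega,\R^n)$ is \emph{tangent} if $\int\nabla\varphi_k\cdot\psi\dd\tau\to0$ whenever $\varphi_k\in\Cont_c^\infty(\Omega)$ tend to zero uniformly and have uniformly bounded gradients. The tangent spaces are the measurable family of subspaces $T_\tau(x)\subset\R^n$ such that $\psi$ is tangent exactly if $\psi(x)\in T_\tau(x)$ for $\tau$-a.e.\ $x$. If $P_\tau(x)$ is the orthogonal projection onto $T_\tau(x)$ and $(u_k)$ is admissible for $u$, then
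\[
\nabla_\tau u:=\lim_{k\to\infty}P_\tau\nabla u_k\qquad\text{weakly$^*$ in }\Leb^\infty_\tau(\Omega,\R^n).
\]
\end{definition}

The spaces $T_\tau(x)$ were constructed in \cite{BCJ}, following \cite{BBS}; see also \cite{Jim} and the recent account \cite{AAB}. These papers use test functions on $\R^n$, which gives the same notion by a cut-off. The limit exists and is independent of $(u_k)$, as one sees by pairing the gradients of differences of admissible sequences with the tangent fields $P_\tau\psi$. Since $\abs{P_\tau\nabla u_k}\le L$, we have $\abs{\nabla_\tau u}\le L$ $\tau$-a.e.

\begin{definition}[Pairing]
A finite $\R^n$-valued measure $\sigma$ on $\Omega$ is a \emph{divergence-measure field} if its distributional divergence belongs to $\calM(\Omega)$. For $v\in\lip_0(\Omega)$, \v{S}ilhav\'y's pairing \cite{Sil} is given by the product rule
\[
\pair{\nabla v}{\sigma}:=\Div(v\sigma)-v\Div\sigma .
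\]
\end{definition}

This distribution equals $\nabla v\cdot\sigma$ for smooth $v$, and it is continuous under uniform convergence of $v$. Hence
\begin{equation}\label{eq:pairing}
\nabla v_k\cdot\sigma\to\pair{\nabla v}{\sigma}\ \text{ as distributions, if }\Cont_c^\infty(\Omega)\ni v_k\to v\text{ uniformly.}
\end{equation}

\section{Characterization of the \texorpdfstring{$\Leb^\infty$}{L-infinity} Eigenfunctions}\label{sec:main}

\subsection{Main Result}

For $L<\infty$ we call an open segment $(a,b)\subset\Omega$ with $a\ne b$ a \emph{steep segment} of $u$ if
\[
a,b\in\omegamax(u)\cup\partial\Omega\qquad\text{and}\qquad u(b)-u(a)=L\abs{b-a}.
\]
In the next theorem, the equivalence of (i) and (iii) is \cite[Theorem~2.1]{BK}, and (ii) is the intermediate step which shortens the proof.

\begin{theorem}[$\Leb^\infty$ eigenfunctions]\label{thm:main}
For $u\in\Cont_0(\Omega)\setminus\{0\}$ and $\lambda\in\R$ the following are equivalent.
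\begin{enumerate}
\item[(i)] $\lambda\Phi_{\Cont_0(\Omega)}(u)\cap\partial J^\infty(u)\ne\emptyset$.
\item[(ii)] $u$ is Lipschitz, $\lambda=L/M$, and $u$ has a steep segment.
\item[(iii)] $u$ is Lipschitz and there are $\nu,\tau\in\calM_+(\Omega)$ with $\lambda\nu u=-\Div(\tau\nabla_\tau u)$ such that
\begin{enumerate}
\item[(a)] $\nu(\Omega)=1/M$ and $\tau(\Omega)=1/L$,
\item[(b)] $\nu(\Omega\setminus\omegamax(u))=0$,
\item[(c)] $\tau(\Omega\setminus\Omegamax(u))=0$,
\item[(d)] $\sigma:=\tau\nabla_\tau u$ satisfies $\pair{\nabla u}{\sigma}=L\abs{\sigma}$.
\end{enumerate}
\end{enumerate}
The equivalence also holds if \textup{(c)} is replaced by
\begin{enumerate}
\item[(c$'$)] $\abs{\nabla_\tau u}=L$ $\tau$-a.e.
\end{enumerate}
\end{theorem}

The proof is given at the end of Section~\ref{sec:proof}. Condition (ii) is easy to check in examples.

\begin{example}[Cones and the spectrum]
Let $r_\Omega$ be the inradius of $\Omega$, let $0<r\le r_\Omega$, and choose $b\in\Omega$ and $a\in\partial\Omega$ with $\abs{b-a}=\dist(b,\partial\Omega)=r$. Then $(a,b)$ is a steep segment of the cone $(r-\abs{x-b})_+$, which is therefore an eigenfunction with eigenvalue $1/r$. Since always $M\le Lr_\Omega$, the set of eigenvalues is exactly $[1/r_\Omega,\infty)$.
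\end{example}

\begin{remark}[Relation to earlier work]
The closest result to (ii) that we know is discrete. On finite graphs, Deidda, Burger, Putti and Tudisco \cite[Section~4]{DBPT} characterize generalized $\infty$-eigenpairs by a shortest path of maximal slope; see also \cite[Section~8]{DTZ}. The equivalence of (i) and (ii) is the continuum analogue of their result. Divergence-form equations for special minimizers were obtained in \cite{EY,CDJ,Kat} by letting $p\to\infty$.

Our tools are classical. The test function in Proposition~\ref{prop:segment} is McShane's extension \cite{McS}. In optimal transport a steep segment is a piece of a transport ray. It is well known there that transport densities are superpositions of length measures on rays \cite{BB}, and that potentials are differentiable inside rays \cite{EG}. Strong $\Leb^2$ convergence of approximating gradients, as in \eqref{eq:square}, is also a familiar device in $\Leb^\infty$ problems, cf.\ \cite{EY,Kat}. Our observation is that one ray suffices for Theorem~\ref{thm:main}, and that it can be found without constructing a flux or a transport plan first.
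\end{remark}

\subsection{Steep Segments and Their Measures}\label{sec:proof}

The measure $\mu$ in \eqref{eq:eigen} only sees the values of a test function on $\omegamax(u)$. We therefore compare $u$ with a function which has the same values there and the least possible Lipschitz constant.

\begin{proposition}[Existence of a steep segment]\label{prop:segment}
Every eigenfunction has a steep segment.
\end{proposition}

\begin{proof}
Let $\mu$ satisfy \eqref{eq:eigen}. Then $\int(M-\abs{u})\dd\abs{\mu}\le M-\langle\mu,u\rangle=0$, so $\mu$ is concentrated on $\omegamax(u)$.

On the compact set $K:=\omegamax(u)\cup\partial\Omega$ the function $u$ is not constant and takes values in $\{-M,0,M\}$. The pairs $a,b\in K$ with $u(a)<u(b)$ thus form a non-empty compact set. Choose one which maximizes $(u(b)-u(a))/\abs{b-a}$, and call the maximum $L'\le L$. Then $u|_K$ is $L'$-Lipschitz, so the $L'$-Lipschitz function
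\[
v(x):=\min_{y\in K}\big(u(y)+L'\abs{x-y}\big),\qquad x\in\overline\Omega,
\]
agrees with $u$ on $K$. In particular $v\in\lip_0(\Omega)$, and \eqref{eq:eigen} gives
\[
L=\lambda\langle\mu,u\rangle=\lambda\langle\mu,v\rangle\le J^\infty(v)\le L'.
\]
Hence $u(b)-u(a)=L\abs{b-a}$. Being $L$-Lipschitz on $\R^n$, the function $u$ is then affine with slope $L>0$ on $[a,b]$. As $u$ vanishes outside $\Omega$, at most one point of $(a,b)$ is not in $\Omega$. If there is such a point, it lies on $\partial\Omega$, and we take it as the new $a$.
\end{proof}

Next we construct the measures. A Dirac mass at a boundary point counts as the zero measure on $\Omega$.

\begin{proposition}[Explicit measures]\label{prop:measures}
Let $(a,b)$ be a steep segment of $u$ with length $\ell$ and direction $e:=(b-a)/\ell$, and let $\lambda=L/M$. Then
\begin{equation}\label{eq:measures}
\nu:=\frac{\delta_a+\delta_b}{L\ell},\qquad\tau:=\frac{\mathcal H^1|_{(a,b)}}{L\ell}
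\end{equation}
satisfy $\nabla_\tau u=Le$, equation \eqref{eq:pde}, and conditions \textup{(a)--(d)} and \textup{(c$'$)}.
\end{proposition}

\begin{proof}
The pair of values $(u(a),u(b))$ is $(0,M)$, $(-M,0)$ or $(-M,M)$, and the value $0$ occurs exactly at an endpoint on $\partial\Omega$. So $L\ell=u(b)-u(a)$ is $M$ times the number of endpoints in $\Omega$. This gives (a), (b) and $\lambda\nu u=(\delta_b-\delta_a)/\ell$. By the fundamental theorem of calculus,
\begin{equation}\label{eq:ftc}
\int\nabla\varphi\cdot Le\dd\tau=\frac{\varphi(b)-\varphi(a)}{\ell}\qquad\text{for all }\varphi\in\Cont_c^\infty(\Omega).
\end{equation}
Thus $-\Div(Le\,\tau)=\lambda\nu u$. Moreover, \eqref{eq:ftc} shows that the constant field $e$ is tangent, that is, $P_\tau e=e$.

Let $(u_k)$ be any admissible sequence. Expanding the square and using $\abs{\nabla u_k}\le L$, $\tau(\Omega)=1/L$ and \eqref{eq:ftc}, we find
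\begin{equation}\label{eq:square}
\int\abs{\nabla u_k-Le}^2\dd\tau\le2L-2\,\frac{u_k(b)-u_k(a)}{\ell}\longrightarrow0.
\end{equation}
Therefore $P_\tau\nabla u_k\to Le$ in $\Leb^2_\tau$, so $\nabla_\tau u=Le$, which proves \eqref{eq:pde} and (c$'$). A subsequence of $\nabla u_k$ converges to $Le$ $\tau$-a.e., which proves (c). Finally, for $\sigma=Le\,\tau$ we get $\nabla u_k\cdot\sigma\to L^2\tau=L\abs{\sigma}$, which is (d) by \eqref{eq:pairing}.
\end{proof}

For the converse we need to test \eqref{eq:pairing} with an indicator function.

\begin{lemma}\label{lem:borel}
Let $\sigma$ be a divergence-measure field and let $v_k\in\Cont_c^\infty(\Omega)$ converge uniformly to $v$, with uniformly bounded gradients. If $\pair{\nabla v}{\sigma}=c\abs{\sigma}$ for some $c\in\R$, then $\int_B\nabla v_k\cdot\mathrm{d}\sigma\to c\abs{\sigma}(B)$ for every Borel set $B\subset\Omega$.
\end{lemma}

\begin{proof}
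The functionals $\eta\mapsto\int\eta\,\nabla v_k\cdot\mathrm{d}\sigma-c\int\eta\dd\abs{\sigma}$ are uniformly bounded on $\Leb^1_{\abs{\sigma}}(\Omega)$. By \eqref{eq:pairing} they tend to zero on the dense subspace $\Cont_c^\infty(\Omega)$, and hence also at $\eta=\mathbf 1_B$.
\end{proof}

\begin{proposition}[From measures to eigenfunctions]\label{prop:converse}
Let $L<\infty$ and let $\nu,\tau\in\calM_+(\Omega)$ satisfy \eqref{eq:pde}, \textup{(a)}, \textup{(b)} and \textup{(d)}. Then $\lambda M=L\abs{\sigma}(\Omega)$. If $\sigma\ne0$, then $u$ is an eigenfunction with eigenvalue $\lambda/\abs{\sigma}(\Omega)$.
\end{proposition}

\begin{proof}
By (a) and (b), the measure $\mu:=u\nu$ satisfies $\abs{\mu}(\Omega)=1$ and $\langle\mu,u\rangle=M$. Testing \eqref{eq:pde} with a sequence $(v_k)$ admissible for $v\in\lip_0(\Omega)$ yields
\[
\lambda\langle\mu,v\rangle=\lim_{k\to\infty}\int\nabla v_k\cdot\mathrm{d}\sigma\le J^\infty(v)\,\abs{\sigma}(\Omega).
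\]
For $v=u$ the limit equals $L\abs{\sigma}(\Omega)$, by (d) and Lemma~\ref{lem:borel}. This is the first claim. Division by $\abs{\sigma}(\Omega)$ gives \eqref{eq:eigen} with the eigenvalue $\lambda/\abs{\sigma}(\Omega)=L/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:segment}, (i) implies (ii). By Proposition~\ref{prop:measures}, (ii) implies (iii) with both (c) and (c$'$). If (iii) holds with (c$'$), then $\abs{\sigma}(\Omega)=L\tau(\Omega)=1$, and Proposition~\ref{prop:converse} gives (i). Lastly, (c) implies (c$'$) for every measure $\tau$. This fact does not involve the eigenvalue problem and is proved in Proposition~\ref{prop:sequence}.
\end{proof}

In \cite{BK} it is conjectured that $\nabla_\tau u$ agrees with $\nabla u$ for infinity harmonic limits of $\Leb^p$ problems. For our choice of $\tau$ this is true of every eigenfunction.

\begin{corollary}[Classical gradient]
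Let $u$ be an eigenfunction and let $\nu,\tau$ be given by \eqref{eq:measures}. Then $u$ is differentiable at every point of $(a,b)$, and $\lambda\nu u=-\Div(\tau\nabla u)$.
\end{corollary}

\begin{proof}
We have $u(b)-L\abs{x-b}\le u(x)\le u(a)+L\abs{x-a}$ for all $x$. At each point of $(a,b)$ the two bounds have the same value and the same gradient $Le$. Hence $\nabla u=Le$ there.
\end{proof}

\section{Role of the Approximating Sequence}\label{sec:sequence}

The subgradient criteria \cite[Propositions~2.18 and~2.20]{BK} require $\abs{\sigma}(\Omega)=1$, which under (a) is the same as (c$'$). The converse implication in \cite{BK} thus relies on (c$'$) as well, but (c$'$) is not derived there from (a)--(d). The following example shows that the step needs an argument.

\begin{example}[One sequence is not enough]\label{ex:counter}
Let $\Omega=(-1,1)$ and $u(x)=1-\abs{x}$, so that $M=L=1$. For the sequence obtained by truncation and mollification we have $\frac12\in\Omegamax(u)$, in agreement with \cite[Example~2.13]{BK}. Put
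\[
\nu=\delta_0,\qquad\tau=\tfrac14\dd x+\tfrac12\delta_{1/2}.
\]
The indicator function of $\Omega\setminus\{\frac12\}$ is tangent, because $\int\varphi'\dd x=0$ for all $\varphi\in\Cont_c^\infty(\Omega)$. The indicator function of $\{\frac12\}$ is not, as $\varphi_k(x)=k^{-1}\varphi(k(x-\frac12))$ with $\varphi'(0)=1$ shows. Hence $\nabla_\tau u=u'$ Lebesgue-a.e.\ and $\nabla_\tau u(\frac12)=0$. It follows that
\[
\sigma=\tfrac14u'\dd x,\qquad-\Div\sigma=\tfrac12\nu u,\qquad\pair{\nabla u}{\sigma}=\tfrac14\dd x=\abs{\sigma}.
\]
So \eqref{eq:pde}, (a), (b) and (d) hold with $\lambda=\frac12$, and (c) holds for this sequence. Yet the only eigenvalue of $u$ is $L/M=1$.
\end{example}

If (c) is required for only one fixed sequence, then (i) still implies (iii), but the converse fails by Example~\ref{ex:counter}. Proposition~\ref{prop:converse} says what remains true: (iii) with $\lambda\ne0$ makes $u$ an eigenfunction with eigenvalue $L/M$. In particular, the equivalence holds under this reading too, provided that $\lambda$ denotes the Rayleigh quotient of $u$.

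If (c) is required for every sequence, no such proviso is needed, as we now show. Approximation results of the following kind are familiar from relaxation theory, cf.\ \cite{BBS,BB}. We include a proof because we need the exact bound $\abs{\nabla u_k}\le L$ on all of $\Omega$.

\begin{proposition}[Recovery of the tangential gradient]\label{prop:sequence}
Let $L<\infty$ and $\tau\in\calM_+(\Omega)$. There is a sequence $(u_k)$ admissible for $u$ with $\nabla u_k\to\nabla_\tau u$ $\tau$-a.e. In particular, \textup{(c)} implies \textup{(c$'$)}.
\end{proposition}

\begin{proof}
It suffices to show that $(u,\nabla_\tau u)$ lies in the closure of the convex set
\[
\{(\varphi,\nabla\varphi):\varphi\in\Cont_c^\infty(\Omega),\ \abs{\nabla\varphi}\le L\text{ in }\Omega\}\subset\Cont_0(\Omega)\times\Leb^2_\tau(\Omega,\R^n),
\]
which contains the origin. Otherwise, separation and rescaling give $m\in\calM(\Omega)$ and $h\in\Leb^2_\tau(\Omega,\R^n)$ such that, for all these $\varphi$,
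\begin{equation}\label{eq:separation}
\langle m,\varphi\rangle+\int h\cdot\nabla\varphi\dd\tau\le L<\langle m,u\rangle+\int h\cdot\nabla_\tau u\dd\tau .
\end{equation}
The left-hand side is a linear functional of $\nabla\varphi\in\Cont_0(\Omega,\R^n)$ with norm at most one. By the Hahn--Banach and Riesz theorems it equals $\int\nabla\varphi\cdot\mathrm{d}\rho$ for a vector measure $\rho$ with $\abs{\rho}(\Omega)\le1$. In other words, $-\Div(\rho-h\tau)=m$.

Write $\rho=r\tau+\rho_s$ with $\rho_s\perp\tau$, and choose a Borel set $B$ with $\tau(\Omega\setminus B)=\abs{\rho_s}(B)=0$. Lemma~\ref{lem:borel}, applied to $\rho-h\tau$ and $B$ with $v=0$ and $c=0$, says that $r-h$ is tangent. For any admissible $(u_k)$ we therefore have
\begin{align*}
\langle m,u\rangle&=\lim_{k\to\infty}\Big(\int P_\tau\nabla u_k\cdot(r-h)\dd\tau+\int\nabla u_k\cdot\mathrm{d}\rho_s\Big)\\
&\le\int\nabla_\tau u\cdot(r-h)\dd\tau+L\abs{\rho_s}(\Omega).
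\end{align*}
Since $\abs{\nabla_\tau u}\le L$, the right-hand side of \eqref{eq:separation} is at most $L\int\abs{r}\dd\tau+L\abs{\rho_s}(\Omega)=L\abs{\rho}(\Omega)\le L$. This is a contradiction.
\end{proof}

\begin{remark}[Other tangent spaces]
Several variants of $T_\tau$ occur in the literature. Proposition~\ref{prop:sequence} refers to the one in Definition~\ref{def:tangent}. The three propositions of Section~\ref{sec:proof} use only that the direction of a segment is tangent to its length measure, so they hold for every variant with this property.
\end{remark}

\section{Summary and Outlook}\label{sec:summary}

We have derived equation \eqref{eq:pde} from a single steep segment. One McShane extension takes the place of the representation of subgradients by divergence-measure fields in \cite{BK}. The two formulas \eqref{eq:ftc} and \eqref{eq:square} take the place of tangential integration by parts and of the pointwise descriptions of these fields. The pairing enters only through its definition. Apart from textbook facts, we have quoted only the existence of the tangent spaces, without which the theorem cannot be stated. Abstract duality is used once, in Section~\ref{sec:sequence}, for a step which the original proof also needs.

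The longer route of \cite{BK} yields information which is not part of Theorem~\ref{thm:main} and which we do not reprove, namely a description of all subgradients of $J^\infty$ at an arbitrary Lipschitz function. On the other hand, the comparison in Proposition~\ref{prop:segment} uses only distances and compactness. It would be interesting to use it to obtain a version of \eqref{eq:pde} on compact geodesic spaces.

\end{document}
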